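\documentclass[10pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\IG}{\mathcal{I}_{\U}}
\newcommand{\etal}{\textit{et~al.}}

\title{Approximating Maximum Cuts in Interval Graphs and Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a randomized $(1-\eps)$-approximation for the maximum cut of
  an interval graph, running in $O(n\log n)$ time for any fixed
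  $\eps$. The scheme extends to permutation graphs, circular-arc graphs
  and all cocomparability graphs. We also show that it cannot extend to
  disks of arbitrary radii: under the exponential time hypothesis, there
  is a constant $\eps_0>0$ such that no polynomial time algorithm
  $(1-\eps_0)$-approximates the maximum cut of a disk graph.
\end{abstract}

\section{Introduction}

\paragraph{Maximum cuts.}
A maximum cut of a graph is a partition of its vertices into two sides
that separates as many edges as possible. Goemans and Williamson
\cite{GW95} gave an approximation with ratio $\alpha_{GW}\approx 0.878$,
and a recent preprint \cite{Ope26} shows that any larger ratio is
NP-hard in general graphs. Planar graphs can be solved exactly
\cite{Had75}, and dense graphs have a polynomial time approximation
scheme (PTAS) \cite{AKK99,Fer96}. Geometric intersection graphs fall
between these two cases. They have a low dimensional structure, but one
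graph can be dense in some places and sparse in others.

\paragraph{Maximum cuts in interval graphs.}
The complexity of the problem in interval graphs and in permutation
graphs was listed as open by Johnson \cite{Joh85} in 1985. Both cases
were shown to be NP-hard only recently \cite{ABMR21,FMOS23}. For
approximation, the best result we are aware of is due to Ahn \etal\
\cite{ADKL25}, who obtained the ratio $\alpha_{GW}+10^{-34}$ for
interval graphs and for split graphs. They also showed that split graphs
have no PTAS under the small set expansion hypothesis. This left open
whether interval graphs have a PTAS. (For the densest $k$-subgraph
problem they do \cite{Non16}.)

\paragraph{Maximum cuts in disk graphs.}
The problem is NP-hard for unit disks \cite{DK07}. Jansen \etal\
\cite{JKLS05} gave a PTAS for maximum bisection in unit disk graphs, and
their method also applies to maximum cut. For independent set and vertex
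cover, such schemes extend to arbitrary radii \cite{EJS05}. For maximum
cut, we know of no previous result that gives such an extension or rules
it out.

\paragraph{Dense graphs and sampling.}
The maximum cut of a dense graph can be estimated from a random induced
subgraph \cite{GGR98,AFKK03,RV07}, and a cut can be recovered by placing
the vertices greedily, in batches \cite{GGR98,MS08}. Sampling theorems
are also known for sparser graphs \cite{FS02,BHHS11}, and for
non-uniform sampling \cite{BDV18}. Romero \etal\ \cite{RWZ23} explain
the dense and the planar schemes in one framework, as approximations by
instances of bounded treewidth. Our algorithm produces such an
approximation.

\paragraph{Towers.}
Our starting point is the work of Har-Peled and Yang \cite{HY22} on
matchings in disk graphs. Building on Bonnet \etal\ \cite{BCM20}, they
consider the \emph{tower} of a point, which is the clique of objects
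containing it. A tall tower contributes so much to the solution that one
can afford to treat it approximately. They shorten all the towers to a
height that depends only on $\eps$, and solve the sparse instance that
remains. Elsewhere in their paper they use importance sampling, and the
random coloring of Lotker \etal\ \cite{LPP15}.

We apply the same plan to cuts. For matchings, a tower is shortened by
pairing up its members. This is not available here, as a tower interacts
with its surroundings through most of its members. Instead, we shorten
towers by importance sampling. The key is the choice of probabilities:
an interval is kept with probability inversely proportional to the height
of the \emph{shortest} tower it belongs to. A random coloring then lets
us put the discarded intervals back.

\subsection{Our results}

Table~\ref{tab:results} lists the results. Throughout, $n$ and $m$ are
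the numbers of vertices and edges.

\begin{enumerate}[label=(\Alph*)]
  \item \textsf{Interval graphs.}
  \begin{enumerate}[label=(\Roman*)]
    \item \textsf{Additive approximation.} If $G$ is any subgraph of a
    given interval graph $H$, then its maximum cut can be approximated
    up to an error of $\eps(n+2|E(H)|)$, see
    Theorem~\ref{thm:additive}. When $H$ is a clique, this is the known
    guarantee for dense graphs.

    \item \textsf{$(1-\eps)$-approximation.} Taking $G=H$ gives an
    approximation scheme for interval graphs, which answers the question
    above. Its running time is $O(n\log n)+2^{O(1/\eps^4)}n$, as it
    never lists the edges. See Theorem~\ref{thm:interval}.
  \end{enumerate}

  \item \textsf{Other one dimensional graphs.} Cocomparability graphs
  (which include permutation graphs and trapezoid graphs) and
  circular-arc graphs are subgraphs of interval graphs with $O(m)$
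  edges. They therefore have an approximation scheme too, see
  Section~\ref{sec:other}.

  \item \textsf{Disk graphs.} In the plane, towers of very different
  heights can pass over one another almost without interacting. In
  Section~\ref{sec:disks} we use this to rule out a PTAS for disks of
  arbitrary radii, unless all of NP can be solved in subexponential
  time.
\end{enumerate}

\begin{table}[h]
  \centering
  \begin{tabular}{|l|l|l|l|}
    \hline
    Graph & Quality & Running time & Ref \\ \hline\hline
    Interval & $\alpha_{GW}+10^{-34}$ & polynomial & \cite{ADKL25}\\ \hline
    Interval & $1-\eps$ & $O(n\log n)+2^{O(1/\eps^4)}n$
      & Theorem~\ref{thm:interval}\\ \hline
    Cocomparability, circular-arc & $1-\eps$
      & $O(m+n\log n)+2^{O(1/\eps^4)}n$ & Theorem~\ref{thm:other}\\
    \hline\hline
    Disk & $1-\eps_0$ & not polynomial ($\star$)
      & Theorem~\ref{thm:disks}\\ \hline
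  \end{tabular}
  \caption{The new algorithms are randomized. The entry marked ($\star$)
    assumes the exponential time hypothesis, and $\eps_0$ is an absolute
    constant.}
  \label{tab:results}
\end{table}

\section{Preliminaries}

\subsection{Notations}

Let $G=(V,E)$ be a graph, and let $N(v)$ be the set of neighbors of $v$.
A cut is a vector $x\in\{\pm1\}^V$. Its size is the number of edges $uv$
with $x_u\ne x_v$. The maximum size is $\opt(G)$, and
$\opt(G)\ge |E|/2$. For $z\in\mathbb{R}^V$, define the \emph{bias} of
$z$, and its \emph{field} at a vertex $v$, as
\[
  Q(z)=-\sum_{uv\in E}z_uz_v
  \qquad\text{and}\qquad
  F_v(z)=-\sum_{u\in N(v)}z_u .
\]
A cut $x$ has size $(|E|+Q(x))/2$. All intervals and disks are closed.

\subsection{Towers and levels}

Let $\U$ be a set of $n$ intervals, and let $\IG$ be its intersection
graph. For $v\in\U$, let $w(v)$ be the number of intervals that meet
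$v$, including $v$ itself. Set
\[
  M=\sum_{v\in\U}w(v)=n+2|E(\IG)|.
\]

\begin{defn}
  The \emph{height} of a point is the size of its tower; that is, the
  number of intervals containing it. For $v\in\U$, let $\mu(v)$ be the
  minimum height of a point of $v$. The \emph{level} of $v$ is
  $\lambda(v)=\lfloor\log_2\mu(v)\rfloor$.
\end{defn}

\begin{lemma}\label{lem:towers}
  The following hold.
  \begin{enumerate}[label=(\roman*),nosep]
    \item If $u,v\in\U$ intersect (or $u=v$), then $\mu(v)\le w(u)$.
    \item For any point $p$ and any $t\ge1$, at most $2t$ intervals $v$
    contain $p$ and have $\mu(v)\le t$.
    \item For any $u\in\U$ and $1\le t<\mu(u)$, at most $2t$ intervals
    $v$ meet $u$ and have $\mu(v)\le t$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Every interval in the tower of a point of $u\cap v$ meets $u$.

  (ii) In each such interval, pick a witness point of height at most
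  $t$. Among the witnesses that are $\ge p$, let $p'$ be the smallest.
  An interval whose witness is $\ge p$ contains both $p$ and its
  witness, so it contains $p'$. Thus there are at most $t$ such
  intervals. The witnesses smaller than $p$ are handled symmetrically.

  (iii) Pick witnesses as before. None of them lies in $u$, as
  $t<\mu(u)$. An interval that meets $u$, and has its witness to the
  right of $u$, contains the leftmost of the witnesses to the right of
  $u$. So there are at most $t$ such intervals, and at most $t$ more on
  the left.
\end{proof}

\subsection{Importance sampling}

Let $G=(V,E)$ be any graph, with a partition of $V$ into independent
sets $V_1,\dots,V_q$. Each vertex $v$ is sampled independently, with
probability $p_v\in(0,1]$. Its \emph{weight} $\xi_v$ is $1/p_v$ if it is
sampled, and zero otherwise. Note that $\Ex[\xi_v]=1$ and
$\mathrm{Var}[\xi_v]=1/p_v-1$.

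\begin{defn}
  The \emph{greedy completion} of $z\in\mathbb{R}^V$ is the cut computed
  in $q$ rounds, as follows. In round $i$, for every $v\in V_i$, set
  $z_v=1$ if $F_v(z)\ge0$, and $z_v=-1$ otherwise.
\end{defn}

The next lemma is a variant of the sampling theorems mentioned in the
introduction, and uses the standard symmetrization technique
\cite{LT91,RV07}. We prove it because we need a form that is
constructive, allows arbitrary probabilities, and has no $\log n$ factor.

\begin{lemma}\label{lem:sampling}
  Let $z$ be a vector,  chosen after seeing the sample, such that
  $|z_v|\le\xi_v$ for all $v$. Its greedy completion $x$ satisfies
  \[
    \Ex[Q(x)]\ \ge\ \Ex[Q(z)]-
    \sum_{u\in V}\sqrt{2q\sum_{v\in N(u)}\Bigl(\frac1{p_v}-1\Bigr)} .
  \]
\end{lemma}
\begin{proof}
  Fix a round $i$, and let $y$ be the current vector at its beginning.
  As $V_i$ is independent, we have $Q(y)=\sum_{v\in V_i}y_vF_v(y)+Q'$,
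  where neither $Q'$ nor these fields depend on the coordinates in
  $V_i$. The round replaces $y_vF_v(y)$ by $|F_v(y)|$, and
  $|y_v|\le\xi_v$ for $v\in V_i$. So $Q$ decreases by at most
  $\sum_{v\in V_i}(\xi_v-1)|F_v(y)|$.

  Let $b_u=1$ for $u\in V_1\cup\dots\cup V_{i-1}$, and let $b_u=\xi_u$
  for $u\in V_{i+1}\cup\dots\cup V_q$. The coordinates of $y$ outside
  $V_i$ lie in the box $B=\prod_{u\notin V_i}[-b_u,b_u]$. Thus the
  decrease is at most
  \[
    L_i=\max_{y\in B}\sum_{v\in V_i}(\xi_v-1)|F_v(y)|.
  \]
  Condition on the weights outside $V_i$. This fixes $B$, and does not
  affect the distribution of the weights in $V_i$. For $v\in V_i$, let
  $\xi_v'$ be an independent copy of $\xi_v$, let
  $a_v=|\xi_v-\xi_v'|$, and let $\sigma_v$ be an independent uniform
  sign. The variable $\xi_v-\xi'_v$ is distributed as $\sigma_va_v$, and
  $\Ex[a_v^2]=2(1/p_v-1)$. Using Jensen's inequality, and then
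  Lemma~\ref{lem:contraction} with the values $a_v$ fixed, we get
  \begin{align*}
    \Ex[L_i]
    &\le \Ex\max_{y\in B}\sum_{v\in V_i}\sigma_va_v|F_v(y)|
     \le \Ex\max_{y\in B}\sum_{v\in V_i}\sigma_va_vF_v(y)\\
    &=\sum_{u\notin V_i}b_u\,
      \Ex\Bigl|\sum_{v\in V_i\cap N(u)}\sigma_va_v\Bigr|
     \le\sum_{u\notin V_i}b_u
      \sqrt{\sum_{v\in V_i\cap N(u)}2\Bigl(\frac1{p_v}-1\Bigr)} .
  \end{align*}
  Remove the conditioning, using $\Ex[b_u]=1$. Summing over the $q$
  rounds, and applying the Cauchy-Schwarz inequality for each $u$,
  gives the claim.
\end{proof}

\section{Approximate maximum cut for interval graphs}

\subsection{The algorithm}

The input is a set $\U$ of $n$ intervals, a spanning subgraph $G$ of
$\IG$, and $\eps\in(0,1)$. Set
\[
  q=\lceil 6/\eps\rceil\qquad\text{and}\qquad \Delta=24q^4+2 .
\]

\begin{enumerate}[label=(\Roman*)]
  \item \textsf{Bands.} Pick $s\in\{0,\dots,q-1\}$ uniformly at random.
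  The \emph{band} of $v$ is $\lfloor(\lambda(v)+s)/q\rfloor$. (This is
  the usual shifting technique \cite{HM85}, applied to the levels.)

  \item \textsf{Colors.} Give each interval one of $q$ colors, uniformly
  and independently. Let $G'$ consist of the edges of $G$ whose
  endpoints have the same band and different colors. From now on, $Q$
  and $F_v$ refer to $G'$.

  \item \textsf{Shortening the towers.} Sample each interval $v$
  independently, with probability $p_v=\min(1,\,q^3/2^{\lambda(v)})$,
  and let $\xi_v$ be its weight. A sampled interval is \emph{crowded} if
  its left endpoint lies in more than $\Delta$ sampled intervals of its
  band. Let $R$ be the set of sampled intervals that are not crowded.

  \item \textsf{Solving the sample.} Compute a vector $z$ that maximizes
  $Q(z)$, subject to $z_v=\pm\xi_v$ for $v\in R$, and $z_v=0$ for
  $v\notin R$.

  \item \textsf{Completion.} Return the greedy completion of $z$ in
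  $G'$, using the color classes as $V_1,\dots,V_q$.
\end{enumerate}

\subsection{Analysis}

\begin{lemma}\label{lem:dropped}
  The expected number of edges of $G$ that are missing from $G'$ is at
  most $4.5M/q$.
\end{lemma}
\begin{proof}
  In expectation, $|E(G)|/q\le M/(2q)$ edges are monochromatic.

  An edge $uv$ with $\lambda(v)\le\lambda(u)$ joins two bands only if
  $q$ divides $j+s$ for some integer $j$ with
  $\lambda(v)<j\le\lambda(u)$. For each $j$, this has probability $1/q$.
  Fix $u$, and $j$ with $1\le j\le\lambda(u)$. A neighbor $v$ with
  $\lambda(v)<j$ has $\mu(v)\le2^j-1<\mu(u)$. By
  Lemma~\ref{lem:towers}(iii), there are at most $2^{j+1}$ such
  neighbors. So the expected number of edges between bands is at most
  \[
    \frac1q\sum_{u\in\U}\sum_{j=1}^{\lambda(u)}2^{j+1}
    \le\frac1q\sum_{u\in\U}4\mu(u)\le\frac{4M}{q},
  \]
  by Lemma~\ref{lem:towers}(i).
\end{proof}

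In the next two lemmas the bands and the colors are fixed, and
expectations are over the sample.

\begin{lemma}\label{lem:sample:good}
  Let $x^\star$ be a maximum cut of $G'$. Then
  $\Ex[Q(z)]\ge Q(x^\star)-M/q$.
\end{lemma}
\begin{proof}
  Consider a point and a band. By Lemma~\ref{lem:towers}(ii), at most
  $4\cdot2^j$ intervals of level $j$ contain the point. Each of them is
  sampled with probability at most $q^3/2^j$, and a band has at most $q$
  levels. So the expected number of sampled intervals of the band that
  contain the point is at most $4q^4$.

  Let $uv$ be an edge of $G'$, and condition on both $u$ and $v$ being
  sampled. For $v$ to be crowded, more than $24q^4$ other intervals of
  its band, all containing its left endpoint, must be sampled. By
  Lemma~\ref{lem:chernoff}, this has probability at most
  $2^{-24q^4}\le1/q$. The same holds for $u$.

  Let $z'_v=\xi_vx^\star_v$ for $v\in R$, and $z'_v=0$ otherwise. This
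  vector is feasible in step (IV), so $Q(z)\ge Q(z')$. For an edge $uv$,
  we have $\Ex[z'_uz'_v]=\pi_{uv}x^\star_ux^\star_v$, where
  $\pi_{uv}\ge1-2/q$ is the conditional probability that neither
  endpoint is crowded. Hence
  $\Ex[Q(z')]\ge Q(x^\star)-2|E(G')|/q\ge Q(x^\star)-M/q$.
\end{proof}

\begin{lemma}\label{lem:completion}
  The returned cut $x$ satisfies $\Ex[Q(x)]\ge\Ex[Q(z)]-\sqrt2M/q$.
\end{lemma}
\begin{proof}
  For a neighbor $v$ of $u$, Lemma~\ref{lem:towers}(i) gives
  \[
    \frac1{p_v}-1\le\frac{2^{\lambda(v)}}{q^3}\le\frac{\mu(v)}{q^3}
    \le\frac{w(u)}{q^3}.
  \]
  As $u$ has fewer than $w(u)$ neighbors, the error term of
  Lemma~\ref{lem:sampling} is at most
  $\sum_u\sqrt{2q\cdot w(u)^2/q^3}=\sqrt2M/q$.
\end{proof}

\begin{lemma}\label{lem:time}
  The algorithm runs in $O(|E(G)|+n\log n)+2^{O(1/\eps^4)}n$ time. If
  $G=\IG$, then the term $|E(G)|$ can be omitted.
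\end{lemma}
\begin{proof}
  Sort the endpoints, breaking ties in favor of left endpoints. The
  height is constant between consecutive endpoints, so the values
  $\mu(v)$ are range minima in an array of length $O(n)$. They are
  computed in $O(n\log n)$ time. One sweep, with a counter for each
  band, finds the crowded intervals.

  Step (IV) is solved for each band separately. Every point lies in at
  most $\Delta$ intervals of $R$ from one band. Indeed, among these
  intervals, take one whose left endpoint is rightmost. All of them
  contain this endpoint, and this interval is not crowded. Now sweep the
  band, and keep a table with an entry for every choice of signs for the
  currently open intervals of $R$. An entry stores the best total
  contribution of the edges seen so far. At a left endpoint, extend each
  entry by both signs of the new interval, and add the terms of its
  edges to the open intervals. At a right endpoint, maximize over the
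  sign of the interval being closed. Every edge is counted exactly once,
  and $z$ is recovered by tracing back. This takes $O(\Delta2^\Delta)$
  time per interval, plus the time to read its edges.

  Step (V) reads each edge twice.

  If $G=\IG$, then any two open intervals of different colors in the
  same band are adjacent in $G'$, so step (IV) needs no edge lists. In
  round $i$ of step (V), sweep the intervals once. For each band,
  maintain the sum of $z_u$ over the intervals $u$ of color other than
  $i$ that have started, and the sum over those that have ended. For
  $v\in V_i$, the value $-F_v(z)$ is the first sum at the right endpoint
  of $v$, minus the second sum at its left endpoint. So a round takes
  $O(n)$ time.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:additive}
  Given a set $\U$ of $n$ intervals, a spanning subgraph $G$ of $\IG$,
  and $\eps\in(0,1)$, one can compute a cut of $G$ of expected size at
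  least $\opt(G)-\eps\,(n+2|E(\IG)|)$. The running time is
  $O(|E(G)|+n\log n)+2^{O(1/\eps^4)}n$.
\end{theorem}
\begin{proof}
  The size of $x$ in $G$ is at least its size in $G'$, which is
  $(|E(G')|+Q(x))/2$. Given $G'$, Lemmas~\ref{lem:sample:good}
  and~\ref{lem:completion} bound the expectation of this quantity from
  below by $\opt(G')-(1+\sqrt2)M/(2q)$. By Lemma~\ref{lem:dropped},
  $\Ex[\opt(G')]\ge\opt(G)-4.5M/q$. The total loss is at most
  $6M/q\le\eps M$. The running time is given by Lemma~\ref{lem:time}.
\end{proof}

\begin{theorem}\label{thm:interval}
  Given a set $\U$ of $n$ intervals and $\eps\in(0,1)$, one can compute
  a cut of $\IG$ of expected size at least $(1-\eps)\,\opt(\IG)$, in
  $O(n\log n)+2^{O(1/\eps^4)}n$ time.
\end{theorem}
\begin{proof}
  Discard the isolated intervals. Then $n\le2m$, and so
  $M\le4m\le8\,\opt(\IG)$. Apply Theorem~\ref{thm:additive} with $G=\IG$
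  and parameter $\eps/8$, using the second part of
  Lemma~\ref{lem:time}.
\end{proof}

\begin{remark}
  The loss is never negative. By Markov's inequality, a run with
  parameter $\eps/2$ is a $(1-\eps)$-approximation with probability at
  least $1/2$. The best of $O(\log n)$ runs thus succeeds with high
  probability.
\end{remark}

\subsection{Cocomparability and circular-arc graphs}\label{sec:other}

A \emph{$c$-layout} of a graph is a bijection $\pi:V\to\{1,\dots,n\}$
such that $|\pi(u)-\pi(v)|\le c\,(\deg u+\deg v)$ for every edge $uv$.
Such orderings have been used to approximate bandwidth \cite{KKM99}.

\begin{lemma}\label{lem:layout}
  Given a $c$-layout of a graph $G$ with no isolated vertices, one can
  compute in linear time a set $\U$ of intervals, such that $G$ is a
  spanning subgraph of $\IG$, and $M\le(2+16c)m$.
\end{lemma}
\begin{proof}
  Assign to $v$ the interval with center $\pi(v)$ and radius $c\deg v$.
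  Adjacent vertices get intersecting intervals. If the intervals of $u$
  and $v$ intersect and $\deg u\le\deg v$, then
  $|\pi(u)-\pi(v)|\le2c\deg v$. For a fixed $v$, this holds for at most
  $4c\deg v$ other vertices $u$. Thus $|E(\IG)|\le8cm$. Also,
  $n\le2m$.
\end{proof}

\begin{theorem}\label{thm:other}
  Given a cocomparability graph or a circular-arc graph $G$, and
  $\eps\in(0,1)$, one can compute a cut of expected size at least
  $(1-\eps)\,\opt(G)$, in $O(m+n\log n)+2^{O(1/\eps^4)}n$ time.
\end{theorem}
\begin{proof}
  Discard the isolated vertices. By Lemma~\ref{lem:layout} and
  Theorem~\ref{thm:additive}, it suffices to find a $2$-layout.

  A cocomparability graph has an ordering in which every vertex between
  the endpoints of an edge is adjacent to one of these endpoints. Such
  an ordering can be computed in $O(n+m)$ time \cite{MS99}, and it is a
  $1$-layout.

  For a circular-arc graph, a representation with distinct endpoints can
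  be computed in $O(n+m)$ time \cite{McC03}. Number the arcs cyclically
  by their clockwise ends. If $u$ and $v$ intersect, then one of them,
  say $v$, contains the clockwise end of the other. It then contains all
  the ends from that of $u$ to its own, so the cyclic distance between
  $u$ and $v$ is at most $\deg v$. Listing the arcs in the order
  $1,n,2,n-1,\dots$ at most doubles the cyclic distances, and gives a
  $2$-layout.
\end{proof}

\section{Hardness of approximation for general disks}\label{sec:disks}

The reduction draws a hard instance in a book, and represents each chord
of the drawing by a tower of huge disks. The towers of each page are far
taller than those of the earlier pages. As a result, a tower hardly
notices the earlier pages that pass over its contacts.

\subsection{Preliminaries}

We start from the following consequence of the PCP theorem.

\begin{theorem}[\cite{BK99}]\label{thm:gap}
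  There are constants $0<\alpha<\beta<1$ such that, given a graph
  $\Gamma$ with $N$ edges and maximum degree three, it is NP-hard to
  distinguish between $\opt(\Gamma)\ge\beta N$ and
  $\opt(\Gamma)\le\alpha N$.
\end{theorem}

\begin{defn}
  A \emph{spine system} has \emph{ports} $1,\dots,\nu$, and two kinds of
  constraints on a $\pm1$ labeling of the ports.
  \begin{enumerate}[label=(\roman*),nosep]
    \item A \emph{link} joins two consecutive ports, and requires their
    labels either to be equal or to be different. There is at most one
    link for each such pair.
    \item A \emph{chord} joins two ports, and requires their labels to
    be equal. Every port is in exactly one chord.
  \end{enumerate}
  The chords are partitioned into \emph{pages} $1,\dots,P$. Two chords
  of one page do not cross; that is, their endpoints do not alternate.
  The \emph{value} of the system, denoted by $\val$, is the minimum
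  number of constraints that a labeling violates.
\end{defn}

Subdividing edges is a known way to reduce the number of pages of a book
drawing \cite{DW05}. We need the following version.

\begin{lemma}\label{lem:spine}
  Let $d\ge1$ be an integer, and let $\Gamma$ have $N$ edges and maximum
  degree three. One can compute, in polynomial time, a spine system with
  $\nu=4dN$ ports, $P=d\lceil(2N)^{1/d}\rceil$ pages, and
  $\val=N-\opt(\Gamma)$.
\end{lemma}
\begin{proof}
  Split every edge into two half-edges. Number them $0,\dots,2N-1$, so
  that the two halves of an edge are consecutive, and write the numbers
  using $d$ digits in base $\lceil(2N)^{1/d}\rceil$. Let $\Sigma_0$ list
  the half-edges, grouped by their vertices. For $\ell=1,\dots,d$, let
  $\Sigma_\ell$ be the result of stably sorting $\Sigma_{\ell-1}$ by the
  $\ell$th least significant digit. This is radix sort, so $\Sigma_d$ is
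  sorted by number.

  The ports form consecutive blocks $0,\dots,d$. Block $\ell$ lists the
  half-edges in the order $\Sigma_\ell$ if $\ell$ is even, and in the
  reverse order if $\ell$ is odd. In blocks $0$ and $d$, each half-edge
  has one port. In every other block it has two consecutive ports,
  joined by an equality link. For each $\ell\ge1$, a chord joins a port
  of the half-edge in block $\ell-1$ to one of its ports in block
  $\ell$, so that every port is used once. The page of this chord is
  determined by $\ell$ and the $\ell$th digit of the half-edge. Two
  half-edges that share this digit appear in the same order in
  $\Sigma_{\ell-1}$ and $\Sigma_\ell$. They thus appear in opposite
  orders in the two blocks, and their chords are nested.

  Finally, add equality links in block $0$ between consecutive ports of
  the same vertex. In block $d$, add an inequality link between the two
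  ports of each edge.

  Given a cut of $\Gamma$, label all the ports of a half-edge by the
  side of its vertex. This violates one constraint for each uncut edge,
  and no others. Conversely, consider any labeling. Call a port of a
  vertex in block $0$ its \emph{center}, choosing the middle one if
  there are three, and put the vertex on the side given by its center.
  For each edge of $\Gamma$, the centers of its endpoints are joined by
  a path of constraints with exactly one inequality. Different edges
  have paths that share no constraint. If an edge is uncut, then its
  path contains a violated constraint.
\end{proof}

Next, we represent the chords by parabolas. Fix a spine system with
$\nu\ge4$, and let $j(e)$ be the page of a chord $e$. The \emph{window}
is the range $[0,\nu+1]$ of $x$-coordinates.

\begin{lemma}\label{lem:parabolas}
  One can compute, for each chord $e$, a function
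  $f_e(x)=y_e-\kappa_e(x-x_e)^2$ with rational coefficients, where
  $\nu/2\le\kappa_e\le2\nu$ and $|x_e|\le\nu$, such that
  \begin{enumerate}[label=(\roman*),nosep]
    \item $-7P\nu^3\le f_e(x)<0$ throughout the window, and
    \item if $i$ is an endpoint of $e$, and $e'\ne e$ has
    $j(e')\ge j(e)$, then $f_{e'}(i)\le f_e(i)-1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For a chord $e$ with endpoints $a$ and $b$, let $g_e(x)=(x-a)(x-b)$.
  Let $e'\ne e$ be a chord of the same page. As the two do not cross,
  $g_{e'}$ is nonzero and has the same sign $s(e,e')$ at both endpoints
  of $e$. Define
  \[
    h_e(x)=\sum_{e'\ne e,\ j(e')=j(e)}s(e,e')\,g_{e'}(x)
    \qquad\text{and}\qquad
    f_e(x)=h_e(x)-\nu x^2-2\nu^3j(e).
  \]
  There are $\nu/2$ chords. So the coefficients of $x^2$ and $x$ in
  $h_e$ are at most $\nu/2$ and $\nu^2$ in absolute value, respectively.
  This gives the bounds on $\kappa_e$ and $x_e$. In the window we have
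  $|h_e|\le\nu^3/2$ and $\nu x^2\le4\nu^3$, which implies (i).

  If $j(e')>j(e)$, then $f_{e'}(i)-f_e(i)\le\nu^3-2\nu^3\le-1$. If
  $j(e')=j(e)$, let $S$ be the sum of $|g_{e''}(i)|$ over all the chords
  $e''$ of this page. Then $h_e(i)=S$, since $g_e(i)=0$. On the other
  hand, $h_{e'}(i)\le S-|g_{e'}(i)|\le S-1$, as $g_{e'}(i)$ is a nonzero
  integer.
\end{proof}

\subsection{The construction}

Set
\[
  k_j=\nu^{2j},\qquad W=\nu^2k_P^2,\qquad \Lambda=8P\nu^3,
  \qquad\text{and}\qquad \eta=\frac1{2000\,WP\nu^5}.
\]
Note that $k_j$ divides $W$, for $j=0,\dots,P$. There are five kinds of
disks.

\begin{enumerate}[label=(\Roman*)]
  \item \textsf{Port disks.} For a port $i$, the disk $Z_i$ has center
  $(i,0)$ and radius $1/2$.

  \item \textsf{Link disks.} Consider a link between $i$ and $i+1$, and
  each $y=r/(8W^2)$, for $r=1,\dots,W$. For an equality link, add the
  disk with center $(i+1/2,\,y)$ and radius $2y^2$. For an inequality
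  link, add the two disks with centers $(i+1/2\pm y^2,\,y)$ and radius
  $y^2$.

  \item \textsf{Towers.} For a chord $e$, let $D_e$ be the disk of
  radius $1/(2\kappa_e\eta)$ whose topmost point is $(x_e,\eta y_e)$.
  The tower of $e$ consists of $k_{j(e)}$ copies of $D_e$.

  \item \textsf{Connectors.} Let $i$ be an endpoint of $e$, and let
  $k=k_{j(e)}$. For $r=0,\dots,W/k-1$, add the disk whose diameter is
  the vertical segment at $x=i+2r\Lambda\eta$, extending from
  $y=\eta(f_e(i)-1/2)$ to $y=\eta$.

  \item \textsf{Beads.} For each such connector, add $k$ disks of radius
  $\eta/(4k)$. Their centers lie on its vertical diameter, at
  $y=(2t-1)\eta/(2k)$, for $t=1,\dots,k$.
\end{enumerate}

Let $G$ be the intersection graph of these disks. Their number is
$n=O(\nu W)=\nu^{O(P)}$, and their centers and radii are rational
numbers with $O(\log n)$ bits.

\subsection{Analysis}

\begin{lemma}\label{lem:adjacency}
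  The following hold.
  \begin{enumerate}[label=(\roman*),nosep]
    \item The disks of a link between $i$ and $i+1$ form $W$ paths from
    $Z_i$ to $Z_{i+1}$, and have no other neighbors. The paths have two
    edges each for an equality link, and three for an inequality link.
    \item A bead at port $i$ meets exactly two other disks, namely its
    connector and $Z_i$.
    \item Let $i$ be an endpoint of $e$. A connector at $i$ meets its
    beads, $Z_i$, and the entire tower of $e$. Its other neighbors
    belong to towers of pages smaller than $j(e)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $\rho=1/(2\kappa_e\eta)$ be the radius of $D_e$. For $x$ in the
  window we have $|x-x_e|\le3\nu\le\rho/2$. For $a\in[0,1]$ we have
  $0\le1-\sqrt{1-a}-a/2\le a^2/2$. Taking $a=(x-x_e)^2/\rho^2$ shows
  that the upper boundary $\varphi_e$ of $D_e$ satisfies
  \[
    0\le\eta f_e(x)-\varphi_e(x)\le\frac{(x-x_e)^4}{2\rho^3}
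    \le 2592\,\nu^7\eta^3\le\frac\eta8 .
  \]
  In particular, within the window, all the towers lie strictly below
  the $x$-axis. The link disks and the beads lie in the window and
  strictly above the $x$-axis, so they meet no tower.

  A connector has diameter smaller than $\Lambda\eta$, by
  Lemma~\ref{lem:parabolas}(i). So the connectors at $i$ are pairwise
  disjoint, and they lie in the strip
  $|x-i|\le2W\Lambda\eta=1/(125\nu^2)$. They are contained in $Z_i$, and
  miss the other port disks and all the link disks. The beads of a
  connector are pairwise disjoint and are contained in it. This proves
  (ii).

  Every $f_{e'}$ has slope at most $12\nu^2$ in absolute value in the
  window. Hence $|\varphi_{e'}(x)-\eta f_{e'}(i)|<\eta/4$ throughout the
  strip, for every chord $e'$. The lowest point of a connector has
  $y=\eta(f_e(i)-1/2)$. It is below $\varphi_e$ by less than $\eta$, so
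  it lies in $D_e$. If $e'\ne e$ and $j(e')\ge j(e)$, then
  $\varphi_{e'}<\eta(f_e(i)-3/4)$ in the strip, by
  Lemma~\ref{lem:parabolas}(ii). So the connector misses $D_{e'}$. This
  proves (iii).

  For (i), the link disks defined by a value $y$ are within distance
  $2y^2\le1/(32W^2)$ of the point $(i+1/2,\,y)$. So those defined by
  different values are disjoint, and the only port disks they can meet
  are $Z_i$ and $Z_{i+1}$. Since $(1/2-2y^2)^2+y^2\le1/4$, the point
  $(i+1/2-2y^2,\,y)$ lies in $Z_i$. Symmetrically,
  $(i+1/2+2y^2,\,y)$ lies in $Z_{i+1}$. The disk of an equality link
  contains both points. The two disks of an inequality link contain one
  point each, and touch each other on the line $x=i+1/2$. Each of them
  misses the port disk on the other side of this line, as that disk
  touches the line only at $y=0$.
\end{proof}

An edge of $G$ is \emph{essential} if it is incident to a link disk or a
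bead, or if it joins a connector to the tower of its own chord. All the
other edges are \emph{stray}. Let $m_0$ be the number of essential
edges. A link has at most $3W$ of them, and a chord has $6W$, so
$m_0\le6\nu W$.

\begin{lemma}\label{lem:stray}
  There are at most $2W$ stray edges.
\end{lemma}
\begin{proof}
  There are at most $\nu+\nu k_P/2\le\nu k_P$ port disks and tower
  disks, and so at most $\nu^2k_P^2\le W$ edges among them. By
  Lemma~\ref{lem:adjacency}, every other stray edge is incident to a
  connector. A connector of a chord in page $j$ has at most
  $1+\nu k_{j-1}/2\le\nu k_{j-1}$ stray edges, and its port has $W/k_j$
  connectors. This gives at most $W\nu k_{j-1}/k_j=W/\nu$ stray edges
  per port.
\end{proof}

\begin{lemma}\label{lem:value}
  We have $m_0-W\cdot\val\le\opt(G)\le m_0-W\cdot\val+2W$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:stray}, it suffices to show that the maximum cut of
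  the essential edges is $m_0-W\cdot\val$. These edges split into
  gadgets, one for each constraint, and the gadgets share only port
  disks. Each gadget is bipartite. Its two ports are on the same side of
  the bipartition if and only if its constraint is an equality.

  Each gadget is also a union of $W$ edge-disjoint paths between its
  ports. For a link, this is Lemma~\ref{lem:adjacency}(i). For a chord
  with endpoints $a$ and $b$, there is one path for each pair $(r,t)$.
  It starts at $Z_a$, and visits bead $t$ of connector $r$ at $a$, this
  connector, the $t$th disk of the tower, connector $r$ at $b$, and its
  bead $t$. It then ends at $Z_b$.

  Fix the sides of the port disks. If a constraint is satisfied, then
  all the edges of its gadget can be cut. If it is violated, then each
  of its $W$ paths has an uncut edge. In this case, placing the gadget
  according to its bipartition, relative to one port, leaves only the
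  $W$ edges at the other port uncut. So the best extension cuts all but
  $W$ edges per violated constraint.
\end{proof}

\subsection{The result}

The exponential time hypothesis \cite{IP01} implies that 3SAT, with $s$
variables, cannot be solved in $2^{o(s)}$ time.

\begin{theorem}\label{thm:disks}
  The following hold for maximum cut in disk graphs, even if the disks
  are given as part of the input.
  \begin{enumerate}[label=(\roman*),nosep]
    \item There is a constant $\eps_0>0$ such that a polynomial time
    $(1-\eps_0)$-approximation contradicts the exponential time
    hypothesis.
    \item If there is a PTAS, then for every $\delta>0$, every problem
    in NP can be solved in $2^{O(s^\delta)}$ time on inputs of size $s$.
  \end{enumerate}
  For randomized approximation algorithms, the same conclusions hold
  with randomized time.
\end{theorem}
\begin{proof}
  Fix $d$, and let $\eps=(\beta-\alpha)/(60d)$. Given a graph $\Gamma$
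  as in Theorem~\ref{thm:gap}, apply Lemma~\ref{lem:spine} and then the
  construction above. This yields $n=2^{O(N^{1/d}\log N)}$ disks, in
  time polynomial in $n$. We have $\opt(G)\le m_0+2W\le7\nu W=28dNW$.
  Let $C$ be the size of a $(1-\eps)$-approximate cut of $G$. By
  Lemma~\ref{lem:value},
  \[
    \val-2\ \le\ \frac{m_0-C}{W}\ \le\ \val+28\eps dN .
  \]
  For large $N$, we have $28\eps dN+2<(\beta-\alpha)N$. As
  $\val=N-\opt(\Gamma)$, the number $C$ distinguishes the two cases of
  Theorem~\ref{thm:gap}. A polynomial time $(1-\eps)$-approximation thus
  solves that problem in $2^{O(N^{1/d}\log N)}$ time.

  Every problem in NP reduces to that problem with $N\le s^a$, for some
  integer constant $a$. For (ii), take $d>a/\delta$. For (i), let $a$ be
  the constant for 3SAT, with $s$ being the number of variables, and
  take $d=2a$. This fixes $\eps_0$, and solves 3SAT in
  $2^{O(\sqrt s\log s)}$ time.
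\end{proof}

\begin{remark}
  The reduction has superpolynomial size, so it does not prove
  APX-hardness. Whether a PTAS for disk graphs can be ruled out assuming
  only $\mathrm{P}\ne\mathrm{NP}$ remains open.
\end{remark}

\appendix

\section{Two standard inequalities}

The first is a form of Chernoff's inequality.

\begin{lemma}\label{lem:chernoff}
  Let $X$ be a sum of independent $0/1$ random variables. For every
  $t\ge6\,\Ex[X]$, we have $\Pr[X\ge t]\le2^{-t}$.
\end{lemma}

The second is a special case of the contraction principle \cite{LT91}.

\begin{lemma}\label{lem:contraction}
  Let $T\subseteq\mathbb{R}^k$ be a nonempty compact set, and let
  $\sigma_1,\dots,\sigma_k$ be independent uniform signs. Then
  \[
    \Ex\max_{t\in T}\sum_i\sigma_i|t_i|\ \le\
    \Ex\max_{t\in T}\sum_i\sigma_it_i .
  \]
\end{lemma}
\begin{proof}
  We remove the absolute values one at a time. Fix all the signs except
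  $\sigma_i$, and let $h(t)$ be the sum of the other terms. Then
  \begin{align*}
    2\,\Ex\max_t\bigl(h(t)+\sigma_i|t_i|\bigr)
    &=\max_{t,t'}\bigl(h(t)+h(t')+|t_i|-|t'_i|\bigr)
     \le\max_{t,t'}\bigl(h(t)+h(t')+|t_i-t'_i|\bigr)\\
    &=\max_{t,t'}\bigl(h(t)+h(t')+t_i-t'_i\bigr)
     =2\,\Ex\max_t\bigl(h(t)+\sigma_it_i\bigr),
  \end{align*}
  where the second line uses the symmetry between $t$ and $t'$.
\end{proof}

\end{document}
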